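\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sam}{\langle\epsilon_i,\epsilon_j\rangle}
\renewcommand{\arraystretch}{1.2}

\title[Samelson products and flat invariants]{Samelson products in quasi-$p$-regular exceptional Lie groups via flat invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

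\begin{document}

\begin{abstract}
Hasui, Kishimoto, Miyauchi and Ohsita gave a list of the trivial Samelson products between the factors of the mod $p$ decomposition of a quasi-$p$-regular exceptional Lie group, using machine calculations of Chern classes. We give a proof of this classification that can be checked by hand. The obstructions are quadratic terms of Weyl group invariants, and in Saito's flat generators they are determined by an associativity equation. The proof includes the $p$-regular case, and it shows that five entries have to be added to the list.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact simply connected exceptional Lie group. Its type $t(G)$ is the set of degrees of the basic invariants of its Weyl group:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\G_2$&$2,6$&$\E_7$&$2,6,8,10,12,14,18$\\
$\F_4$&$2,6,8,12$&$\E_8$&$2,8,12,14,18,20,24,30$\\
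$\E_6$&$2,5,6,8,9,12$
\end{tabular}
\end{center}
Let $p$ be a prime at which $G$ is quasi-$p$-regular, so $p\ge5$ for $\G_2,\F_4,\E_6$ and $p\ge11$ for $\E_7,\E_8$. Put $q=p-1$, $h=\max t(G)$ and $t_p(G)=\{i\in t(G)\mid i-q\notin t(G)\}$. For $i\in t_p(G)$, let $r_i=2$ if $i+q\in t(G)$ and $r_i=1$ otherwise. The mod $p$ decomposition \cite{MT,MNT} then reads
$$G_{(p)}\simeq\prod_{i\in t_p(G)}B_i.$$
Here $B_i=S^{2i-1}$ if $r_i=1$. If $r_i=2$, then $B_i$ is an $S^{2i-1}$-bundle over $S^{2i+2q-1}$ whose characteristic element generates $\pi_{2i+2q-2}(S^{2i-1})_{(p)}\cong\Z/p$. The failure of the factors to commute is measured by the Samelson products $\sam\colon B_i\wedge B_j\to G_{(p)}$, the maps induced by the commutators of the inclusions $\epsilon_i\colon B_i\to G_{(p)}$. Our purpose is to decide which of them are trivial with as little calculation as possible.

For $p>h$ every factor is a sphere, and $G$ is called $p$-regular. The answer in this case is as follows.

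\begin{theorem}[Hasui, Kishimoto and Ohsita \cite{HKO}]
\label{regular}
If $p>h$, then $\sam\ne0$ precisely when $i+j-q\in t(G)$.
\end{theorem}

The quasi-$p$-regular case was treated by Hasui, Kishimoto, Miyauchi and Ohsita \cite{HKMO}, and the other torsion free cases by Kishimoto, Ohsita and Takeda \cite{KOT}. The argument of \cite{HKMO} writes the generators of $H^*(BG)$ in Pontrjagin classes and tabulates $\P^1$ prime by prime. It then calculates Chern classes up to $c_{60}$ by computer, and uses a second H-structure on $G$ to analyse the homotopy fibres of representations. We prove the following without any of these steps, and we reprove Theorem \ref{regular} on the way.

\begin{theorem}
\label{main}
For $G$ and $p$ as above and $i,j\in t_p(G)$, we have $\sam=0$ exactly in the following cases:
\begin{enumerate}
\item every $k\in t_p(G)$ congruent to $i+j$ modulo $q$ satisfies $i+j+(r_i+r_j-1)q\le k+r_kq$;
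\item $r_i+r_j\ge3$ and $i+j+(r_i+r_j-3)q\in t_p(G)$;
\item $r_i+r_j=3$ and $i+j=p+1$;
\item $(G,p,\{i,j\})$ appears in the table below.
\end{enumerate}
\begin{center}
\begin{tabular}{lll@{\qquad}lll}
$\F_4$&$p=7$&$\{2,6\}^*,\{6,6\}^*$&$\E_7$&$p=11$&$\{2,8\},\{8,10\}$\\
$\E_6$&$p=7$&$\{2,6\},\{6,6\}^*$&$\E_7$&$p=13$&$\{6,6\}^*$\\
&&&$\E_8$&$p=19$&$\{2,12\},\{12,12\},\{12,18\}^*$
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}
The five starred entries are missing from \cite[Theorem 1.2]{HKMO}, which we quote from the arXiv version. So that statement is not correct as printed. In every other case it agrees with Theorem \ref{main}. The entry $(\F_4,7,\{2,6\})$ is only an omission, as it follows from the entry for $\E_6$. The product $(\E_7,13,\{6,6\})$ vanishes by symmetry. The other three are declared non-trivial on the basis of the tables of $\P^1$ for $(\E_6,7)$ and $(\E_8,19)$ in \cite[Lemmas 4.2 and 4.3]{HKMO}, and these tables are inconsistent. In the notation used there, they give $\P^1\P^1x_4$ the terms $-10x_4x_{24}$ and $110x_{16}x_{60}$ respectively, whereas $\P^1\P^1x_4=2x_4^p$.
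\end{remark}

\begin{remark}
By Theorem \ref{main} all the products $\sam$ vanish for $\F_4$ at $7$, so $\F_4$ is homotopy commutative at $7$. This conflicts with the classification stated by McGibbon \cite{M}, in which $\G_2$ at $5$ is the only homotopy commutative exceptional group with $p<2h$. We have not examined the argument of \cite{M} for this case. Our proof of it uses only Sections \ref{criterion-section} and \ref{rep-section}.
\end{remark}

The proof has three steps. Section \ref{criterion-section} shows that $\sam$ is controlled by the quadratic part of one Chern character. Section \ref{cohomology-section} determines the quadratic part of the inner product of gradients on $H^*(BG)$. In flat generators, all its essential structure constants are $p$-units except for three zeros. Section \ref{Steenrod-section} expresses $\P^1$ through this inner product for all $p$ at once and reads off the answer. Two pairs at $p=7$ remain, and Section \ref{rep-section} settles them directly.

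The detection of Samelson products by Steenrod operations on $BG$ is taken from \cite{KO,HKO,HKMO}, and the use of Chern characters is in the spirit of \cite{HK,HKMO}. The inner product of gradients is Arnold's convolution of invariants, and its linear part is known in characteristic zero \cite{Ar,DPP}. Lemma \ref{axis} adapts an argument of Saito for Coxeter elements (see \cite[Corollary 2.2]{D}). Expansion at a Coxeter eigenvector also underlies Satake's good invariants (see \cite{KM}), and solving the associativity equation recursively is a standard method for Frobenius manifolds. The full flat invariants of $\E_7$ and $\E_8$ were computed in \cite{Ab,Ta}, but we do not need them.

\section{Triviality of Samelson products}
\label{criterion-section}

From now on spaces, cohomology and K-theory are $p$-local. A class or a cell of dimension $2m$ is said to have \emph{weight} $m$. We write
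$$R=H^*(BG)=\Z_{(p)}[x_a\mid a\in t(G)],$$
where $x_a$ has weight $a$, and $I$ for the augmentation ideal. For $k\in t_p(G)$ put $k^+=k+r_kq$. The elements of $t(G)$ congruent to $k$ modulo $q$ are $k$ and $k^+-q$, which coincide if $r_k=1$.

Let $A_i\subset B_i$ be the bottom sphere if $r_i=1$, and the subcomplex $S^{2i-1}\cup e^{2i+2q-1}$ if $r_i=2$. As in \cite{HKMO}, we take the mod $p$ decomposition in the form provided by Theriault \cite{Th} (see also \cite{Ki}), in which the adjoint $\Sigma B_i\to BG$ of $\epsilon_i$ factors through its restriction to $\Sigma A_i$. Fix $i,j\in t_p(G)$ and put $X=\Sigma A_i$ and $Y=\Sigma A_j$. Since Samelson products are adjoint to Whitehead products,
$$\sam=0\iff X\vee Y\to BG\text{ extends over }X\times Y.$$
The cells over which we must extend have weights $m\equiv i+j\bmod q$ with
$$i+j\le m\le N=i+j+(r_i+r_j-2)q.$$
We reserve the letter $k$ for the element of $t_p(G)$ congruent to $i+j$ modulo $q$, if there is one. Condition (1) of Theorem \ref{main} says that $k$ does not exist or that $N<k^+$.

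We use two classical results.

\begin{theorem}[Toda \cite{To}, Adams \cite{A1,A2}]
\label{classical}
\leavevmode
\begin{enumerate}
\item Let $a\ge2$ and $m-a<pq$. If $m-a$ is a positive multiple of $q$, then $\pi_{2m-2}(S^{2a-1})\cong\Z/p$ and the complex $e$-invariant is injective on this group. Otherwise the group is zero.
\item Every $x\in H^{2a}(BG)$ with $a>0$ is the leading term of $\ch\xi$ for some $\xi\in\widetilde K(BG)$. For any such $\xi$ and $s=1,2$, the class $(-p)^s\ch_{a+sq}\xi$ is integral and reduces to $\P^sx$ modulo $p$.
\end{enumerate}
\end{theorem}

Call $\xi\in\widetilde K(BG)$ a \emph{K-generator of weight $a$} if the leading term of $\ch\xi$ is a polynomial generator of $R$ of weight $a$. Restrict K-generators of weights $i$ and $j$ to $X$ and $Y$, and write their Chern characters as $u_0+u_1$ and $v_0+v_1$. Then $u_0$ generates $H^{2i}(X)$, $pu_1$ generates $H^{2i+2q}(X)$, and $-pu_1$ reduces to $\P^1u_0$. In particular $u_1=0$ if $r_i=1$. The same holds for $Y$, so the lattice $\Lambda=\ch\widetilde K(X\wedge Y)$ is spanned by
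\begin{equation}
\label{lattice}
(u_0+u_1)(v_0+v_1),\quad pu_1(v_0+v_1),\quad p(u_0+u_1)v_1,\quad p^2u_1v_1.
\end{equation}
For $x,y\in I$ we abbreviate $x|_X\otimes y|_Y$ to $x\otimes y$, and we define
$$\beta\colon I^2\to I^2/I^3\to\widetilde H^*(X\wedge Y),\qquad\beta(xy)=x\otimes y+y\otimes x.$$
We use $\beta$ also with rational and mod $p$ coefficients. It commutes with $\P^1$.

If $k$ exists, choose a K-generator $\xi$ of weight $k$. The classes $\ch_{k+sq}\xi$ with $s\ge r_k$ are decomposable, so we can put
$$\theta=\sum_{s\ge r_k}\beta(\ch_{k+sq}\xi).$$

\begin{proposition}
\label{criterion}
Condition (1) of Theorem \ref{main} implies $\sam=0$. If $k$ exists and $\sam=0$, then some $w\in\Lambda$ vanishes in weights $<k$ and agrees with $\theta$ in weights $\ge k^+$. Conversely, if $i+j<k^+$ and there is such a $w$, then $\sam=0$.
\end{proposition}

\begin{proof}
Triple products vanish in $\widetilde H^*(X\times Y;\Q)$. So if a graded ring map $\phi\colon R\otimes\Q\to H^*(X\times Y;\Q)$ restricts to the given map on $X\vee Y$, then the $X\wedge Y$-component of $\phi(f)$ is $\beta(f)$ for decomposable $f$. For the second assertion we may therefore take $w$ to be the $X\wedge Y$-component of $\ch\mu^*\xi$, where $\mu$ is an extension.

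Suppose now that $k$ does not exist or that $i+j<k^+$. Then $N-2<pq$. Indeed, this follows from $N\le2h$ unless $p=5$ and $h=12$, and there only the pairs $\{2,2\}$ and $\{2,5\}$ occur, with $N\le15$. Let $m$ be the weight of one of our cells. By Theorem \ref{classical} and the homotopy sequences of the sphere bundles, $\pi_{2m-2}(G)$ is zero unless $k$ exists and $m\ge k^+$, and then it is $\pi_{2m-2}(B_k)$. This proves the first assertion.

For the converse, take $x_k=\ch_k\xi$ and, if $r_k=2$, $x_{k+q}=p\ch_{k+q}\xi$. The $X\wedge Y$-components of the images of these generators can be chosen freely. So there is a ring map $\phi$ as above for which the $X\wedge Y$-component of $\phi(\ch\xi)$ is $w$. Then $\phi(\ch\xi)\in\ch K(X\times Y)$. As $\phi$ is graded, the same holds for $\xi'=\psi^{p+1}\xi-(p+1)^k\xi$. Since $p$ divides $(p+1)^q-1$ exactly once, the restrictions of $\xi$ and $\xi'$ generate $\widetilde K(\Sigma B_k)$.

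We realize $\phi$ cell by cell. Let $U'=U\cup_\gamma e^{2m}$ be one step, let $c$ denote the class of the new cell, and suppose that $g\colon U\to BG$ induces $\phi|_U$.

First we show $g\gamma=0$. We may assume $m\ge k^+$, so that $g\gamma$ is adjoint to a map $\delta\colon S^{2m-2}\to B_k$. Put $C=BG\cup_{g\gamma}e^{2m}$. As $m\notin t(G)$, each $x_a$ lifts uniquely to $C$. This defines a ring map $\sigma\colon R\otimes\Q\to H^*(C;\Q)$, whose pullback along $U'\to C$ is $\phi|_{U'}$. Any lift of $\xi$ to $K(C)$ has Chern character $\sigma(\ch\xi)+\nu c$ with $\nu\in\Q$. Pulling back gives $\nu c\in\ch K(U')$. Hence $\nu\in\Z_{(p)}$, and we can choose the lift with $\nu=0$. The same applies to $\xi'$.

Pull these lifts back to $C'=\Sigma(B_k\cup_\delta e^{2m-1})$. Products vanish there, and $\ch_m\xi$ and $\ch_m\xi'$ are decomposable. Thus every element of $\widetilde K(\Sigma B_k)$ extends over $C'$ with $\ch_m=0$. If $r_k=2$, apply this to the class pulled back from $S^{2k+2q}$. It shows that the projection of $\delta$ to the base sphere has zero $e$-invariant and is therefore null. So in either case $\delta$ comes from a map to $S^{2k-1}$. The extension of $\xi$ shows that this map has zero $e$-invariant too. Hence $\delta=0$.

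Now let $g'$ extend $g$ over $U'$. The maps $g'^*$ and $\phi|_{U'}$ agree on the generators of weight other than $m$, so we are done unless $m\in t(G)$. In that case $m=k$ or $m=k+q$, and they differ on $x_m$ by some $\nu c$. They then differ on $\ch\xi$ by $\nu c$ or $\nu c/p$ respectively. This difference lies in $\ch K(U')$, so $\nu\in\Z_{(p)}$ or $\nu\in p\Z_{(p)}$ respectively. These are exactly the values taken by $x_m$ on $\pi_{2m}(BG)$. So we can alter $g'$ on the new cell to make it induce $\phi|_{U'}$.
\end{proof}

\begin{corollary}
\label{cases}
Conditions (2) and (3) of Theorem \ref{main} each imply $\sam=0$. Moreover the following hold, where $x_k$ is any generator of weight $k$.
\begin{enumerate}
\item[(a)] If $i+j=k^+$ and $\beta(\ch_{k^+}\xi)$ is not integral, then $\sam\ne0$. This applies in particular if $\beta(\P^{r_k}x_k)\ne0$.
\item[(b)] Let $i+j=k^+-q$ and $r_k=2$. If $\sam=0$, then $\beta(\P^2x_k)=0$. The converse holds when $r_i+r_j=3$.
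\item[(c)] Let $i+j=k^+-q$ and $r_i=r_j=2$, and write $\theta=a'u_1v_0+a''u_0v_1+bu_1v_1$. Then $\sam=0$ if and only if $a',a'',b$ lie in $\Z_{(p)}$ and are congruent modulo $p$. When $r_k=1$, this holds if and only if $\beta(\P^1x_k)$ is a multiple of $\P^1(x_i\otimes x_j)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\xi$ with leading term $x_k$, and use Proposition \ref{criterion}, Theorem \ref{classical}(2) and \eqref{lattice}. The components of elements of $\Lambda$ in weight $i+j$ are integral, which gives (a). Their components in weight $i+j+q$ fill out $p^{-1}H^{2(i+j+q)}(X\wedge Y)$, which gives (b).

In (c), the elements \eqref{lattice} give the triples $(1,1,1)$, $(p,0,p)$, $(0,p,p)$ and $(0,0,p^2)$. Their span contains $(0,0,p)$, so it consists of all congruent triples. If $r_k=1$, then $a',a'',b$ are integral and
$$\beta(\P^1x_k)=a'(\P^1u_0)v_0+a''u_0\P^1v_0,\qquad\beta(\P^2x_k)=b\,\P^1u_0\,\P^1v_0.$$
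Since $\P^1\P^1=2\P^2$, we get $2b\equiv a'+a''$. So the condition reduces to $a'\equiv a''$.

Condition (2) says that $N=k+q$. If $r_k=2$, it implies condition (1). If $r_k=1$, then $\theta\in p^{-1}H^{2N}(X\wedge Y)$. Assuming $r_i=2$, we can take for $w$ a multiple of $(u_0+u_1)v_0$ when $r_j=1$, and of $pu_1(v_0+v_1)$ when $r_j=2$. Under condition (3) we have $p<h$, and so $p+1\in t(G)$ by the list of types. Then $k=2$ and $r_k=2$, and (b) applies because $\P^2x_2=x_2^p\in I^3$.
\end{proof}

\section{Cohomology of $BG$ and flat invariants}
\label{cohomology-section}

In this section $G\ne\F_4$. Let $T$ be a maximal torus, $W$ the Weyl group, $\Phi$ the root system and $V=H_2(BT)$. As $p$ is an odd non-torsion prime, $R$ is the ring of $W$-invariant polynomials on $V$, and the same holds modulo $p$. Put $s_m=\sum_{\alpha\in\Phi}\alpha^m$. The Killing form $\sum_\alpha\alpha(v)\alpha(v')$ is unimodular on $V$ since $p\ge5$. Its dual form defines a symmetric pairing
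$$\{f,g\}=(df,dg)$$
on $H^*(BT)$. This is a derivation in each variable, lowers weight by $2$, and maps $R\times R$ into $I$. We take $x_2=s_2/2$, so that $\{x_2,f\}=mf$ for $f$ of weight $m$.

\begin{lemma}
\label{axis}
Let $d=h$, or let $(G,d)$ be one of $(\E_6,8)$, $(\E_6,9)$, $(\E_7,14)$, $(\E_8,20)$, $(\E_8,24)$. If $a,b\in t(G)$ and $a+b-2=nd$, then the coefficient of $x_d^n$ in $\{x_a,x_b\}$ is a unit.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $d$-th root of unity. By \cite[Theorem 4.2 and \S5]{Sp}, some $\tau\in W$ of order $d$ has a $\zeta$-eigenvector on which no root vanishes, and the eigenvalues of $\tau$ are $\zeta^{1-a}$ for $a\in t(G)$. They are distinct, because the elements of $t(G)$ are distinct modulo $d$. As $p\nmid d$, we can diagonalize $\tau$ over the local ring $\mathcal O=\Z_p[\zeta]$. Let $v$ be the basis vector with eigenvalue $\zeta$, and let $v^*$ be the corresponding coordinate.

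We claim that $\alpha(v)$ is a unit for every root $\alpha$. The roots for which it is not form a closed $\tau$-stable subsystem $\Phi'$. Since $p$ is a good prime, $\Z\Phi/\Z\Phi'$ has no $p$-torsion \cite[I.4]{SS}, and the roots span $H^2(BT)$. If $\alpha\in\Phi'$, then $\sum_{r=1}^d\zeta^{-r}\alpha\circ\tau^r=d\,\alpha(v)v^*$ is a non-zero element of $\mathcal O\Phi'$. Hence $v^*\in\mathcal O\Phi'$, which contradicts $v^*(v)=1$.

The Jacobian of the $x_a$ is a scalar multiple of the product of the positive roots. It is non-zero modulo $p$, since the extension of fraction fields given by $R/p\subset H^*(BT;\Z/p)$ is Galois. So the matrix $(\{x_a,x_b\}(v))$ is invertible over $\mathcal O$. An invariant vanishes at $v$ unless $d$ divides its weight. Thus each row has only one possible non-zero entry, the one with $a+b-2=nd$, and this entry must be a unit. It equals $x_d(v)^n$ times the coefficient in question.
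\end{proof}

The next theorem holds for every finite irreducible Coxeter group. We quote it from \cite[Theorem 1, Corollary 2.4 and (2.25)]{D}, with a factor $h$ absorbed into $\eta$ and $F$.

\begin{theorem}[Saito \cite{Sa}, Dubrovin \cite{D}]
\label{flat}
There are homogeneous generators $t_a$ of $R\otimes\mathbb C$ for which the matrix $\eta^{ab}=h^{-1}\partial_h\{t_a,t_b\}$ is constant and invertible, where $\partial_a=\partial/\partial t_a$. For such generators put $\partial^a=\sum_b\eta^{ab}\partial_b$. There is a polynomial $F$ of weight $2h+2$ such that
$$\{t_a,t_b\}=(a+b-2)\,\partial^a\partial^bF,$$
and at every point the functions $\partial^a\partial^b\partial_cF$ are the structure constants of an associative algebra.
\end{theorem}

Put $S=\{a-2\mid a\in t(G)\}$. This set is stable under $m\mapsto h-2-m$. Let $e_m$ be the class of $x_{m+2}$ in $I/I^2$, with the conventions $x_a=0$ for $a\notin t(G)$ and $e_m=0$ for $m\notin S$. By Theorem \ref{flat} at the origin, the rule
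$$e_me_n=\{x_{m+2},x_{n+2}\}/(m+n+2)$$
defines a commutative associative product on $(I/I^2)\otimes\Q$, with unit $e_0$.

\begin{lemma}
\label{generators}
The generators can be chosen so that $e_me_n=e_{m+n}$ for $m,n\in S$, and so that $x_a\equiv t_a\bmod I^3\otimes\mathbb C$. Then $e_{m_1}\cdots e_{m_r}=e_{h-2}$ whenever $m_1,\ldots,m_r\in S$ add up to $h-2$.
\end{lemma}

\begin{proof}
By Lemma \ref{axis}, $e_me_n$ is a unit multiple of $e_{m+n}$ when $m+n=d-2$. Among the products with $m,n>0$ and $m+n\in S$, this leaves only $e_4e_4,e_4e_6$ for $\E_7$ and $e_6e_6,e_6e_{10}$ for $\E_8$. For these the same conclusion follows by reassociating $(e_4e_4)e_8$, $(e_4e_6)e_6$, $(e_6e_6)e_{16}$ and $(e_6e_{10})e_{12}$ respectively. So for $\G_2,\E_6,\E_7,\E_8$ the algebra $I/I^2$ is
$$\frac{\Z_{(p)}[e_4]}{(e_4^2)},\qquad\frac{\Z_{(p)}[e_3,e_4]}{(e_3^3,e_4^2)},\qquad\frac{\Z_{(p)}[e_4,e_6]}{(e_4^2e_6,\,e_6^2-ce_4^3)},\qquad\frac{\Z_{(p)}[e_6,e_{10}]}{(e_6^4,e_{10}^2)},$$
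where $c$ is a unit. Multiplying $e_4$ and $e_6$ by $c$ makes $c=1$. Rescale the other $e_m$ to be monomials. Both assertions about products are then immediate.

Rescale $t_a$ to have linear part $x_a$. The tensor $\eta$ is $h^{-1}$ times the Lie derivative of the pairing along $\partial/\partial t_h=\partial/\partial x_h$. In the coordinates $x_a$ it therefore has entries in $R$, and its value at the origin is $\delta_{a+b,h+2}$. So its Christoffel symbols at the origin lie in $\Z_{(p)}$. Since the $t_a$ are flat coordinates for $\eta$, these symbols are the numbers $(\partial^2t_a/\partial x_b\partial x_c)(0)$. We may thus replace $x_a$ by the sum of the linear and quadratic parts of $t_a$.
\end{proof}

We fix such generators, so that $\partial^a=\partial_{h+2-a}$. For $m_1,\ldots,m_4\in S$ define
$$[m_1,m_2,m_3,m_4]=(\partial_{h-m_1}\partial_{h-m_2}\partial_{h-m_3}\partial_{h-m_4}F)(0),$$
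and let this symbol be zero if some entry is not in $S$. It is symmetric, and it vanishes unless the entries add up to $2h-2$. It also vanishes if an entry is $0$, because $\partial_h\partial^a\partial^bF$ is constant. Theorem \ref{flat} gives
\begin{equation}
\label{pairing}
\{x_a,x_b\}\equiv(a+b-2)\Bigl(x_{a+b-2}+\frac12\sum_{l+m=a+b-2}[a-2,b-2,h-l,h-m]\,x_lx_m\Bigr)\mod I^3.
\end{equation}
Here and below, $l$ and $m$ run over $t(G)$ in such sums.

Write $F_{l,m,n}=\partial_{h-l}\partial_{h-m}\partial_{h-n}F$ for $l,m,n\in S$. By Lemma \ref{generators}, its value at the origin is $1$ if $l+m+n=h-2$ and $0$ otherwise. Associativity says that $\sum_{n\in S}F_{m_1,m_2,n}F_{h-2-n,m_3,m_4}$ is symmetric in $m_2$ and $m_3$. Applying $\partial_{h-m_5}$ at the origin, we get
\begin{multline}
\label{assoc}
[m_1+m_2,m_3,m_4,m_5]+[m_1,m_2,m_3+m_4,m_5]\\
=[m_1+m_3,m_2,m_4,m_5]+[m_1,m_3,m_2+m_4,m_5].
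\end{multline}

\begin{proposition}
\label{symbols}
The symbols whose entries are non-zero elements of $S$ with sum $2h-2$ have the values in the tables below, where $\kappa,\kappa'$ are units of $\Z_{(p)}$ depending on $G$. In particular they are all units, except for
$$[4,6,6,6]=0\ \ (\E_6),\qquad[6,8,10,10]=0\ \ (\E_7),\qquad[10,12,18,18]=0\ \ (\E_8).$$
\end{proposition}

\begin{center}
\begin{tabular}{ll}
\multicolumn{2}{c}{$\E_6$: $S=\{0,3,4,6,7,10\}$}\\\hline
$[4,4,4,10]=\kappa$&$d=8$\\
$[4,4,7,7]=\kappa$&$(3,4,7,4,4)$\\
$[3,3,6,10]=\kappa'$&$d=9$\\
$[3,6,6,7]=\kappa'$&$(4,6,3,6,3)$\\
$[4,6,6,6]=0$&$(3,3,4,6,6)$
\end{tabular}

\medskip
\begin{tabular}{ll@{\qquad}ll}
\multicolumn{2}{c}{$\E_7$: $S=\{0,4,6,8,10,12,16\}$}&\multicolumn{2}{c}{$\E_8$: $S=\{0,6,10,12,16,18,22,28\}$}\\\hline
$[4,4,10,16]=\kappa$&$d=14$&$[10,10,10,28]=\kappa$&$d=20$\\
$[4,6,8,16]=\kappa$&$(4,4,6,16,4)$&$[10,10,16,22]=\kappa$&$(6,10,22,10,10)$\\
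$[4,6,12,12]=\kappa$&$(4,12,8,6,4)$&$[10,16,16,16]=\kappa$&$(6,10,16,10,16)$\\
$[4,8,10,12]=\kappa$&$(4,12,6,8,4)$&$[6,6,18,28]=\kappa'$&$d=24$\\
$[8,8,8,10]=\kappa$&$(4,4,8,10,8)$&$[6,12,12,28]=\kappa'$&$(6,6,12,28,6)$\\
$[6,8,8,12]=2\kappa$&$(4,4,6,8,12)$&$[6,16,18,18]=\kappa'$&$(10,6,18,18,6)$\\
$[6,8,10,10]=0$&$(6,6,4,10,8)$&$[6,12,18,22]=\kappa'$&$(10,12,18,12,6)$\\
$[4,10,10,10]=\kappa$&$(4,4,6,10,10)$&$[12,12,16,18]=\kappa'$&$(6,6,16,18,12)$\\
$[6,6,10,12]=-\kappa$&$(6,6,4,8,10)$&$[12,12,12,22]=2\kappa'$&$(6,6,12,12,22)$\\
$[6,6,6,16]=-2\kappa$&$(6,6,4,12,6)$&$[10,12,18,18]=0$&$(6,6,10,18,18)$
\end{tabular}
\end{center}

\begin{proof}
There are no such symbols for $\G_2$. If $a+h-2=2d$, then by \eqref{pairing} the coefficient of $x_d^2$ in $\{x_a,x_h\}$ is $d\,[a-2,h-2,h-d,h-d]$. So the symbols in the lines marked with a value of $d$ are units by Lemma \ref{axis}, and they define $\kappa$ and $\kappa'$. Every other line follows from the lines above it by substituting the indicated $(m_1,\ldots,m_5)$ into \eqref{assoc}. For example, the last line for $\E_6$ is $[6,4,6,6]+[3,3,10,6]=[7,3,6,6]+0$.
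\end{proof}

\section{Steenrod operations and Samelson products}
\label{Steenrod-section}

We derive the formulas of this section for $G\ne\F_4$. Since $H^*(B\F_4)=H^*(B\E_6)/(x_5,x_9)$ by \cite{Ha}, the formulas for $\E_6$ restrict to $\F_4$. So the conclusions on Samelson products hold for $\F_4$ as well. Put $Q=s_{p+1}$.

\begin{lemma}
\label{gradient}
Modulo $p$ we have $\P^1f=\{Q,f\}$ and $\P^1\{f,g\}=\{\P^1f,g\}+\{f,\P^1g\}$. Moreover $\{Q,Q\}\equiv(p+1)^2s_{2p}\bmod p^2$.
\end{lemma}

\begin{proof}
A linear form $\ell$ satisfies $\ell=\sum_\alpha\{\alpha,\ell\}\alpha$. Taking $p$-th powers gives $\ell^p\equiv\sum_\alpha\{\alpha,\ell\}\alpha^p\equiv\{Q,\ell\}$. So the derivations $\P^1$ and $\{Q,-\}$ agree. The second formula holds because $\P^1$ commutes modulo $p$ with the partial derivatives in linear coordinates.

For a root $\alpha$, the polynomial $n_\alpha=\alpha^p-\sum_{\alpha'\in\Phi}\{\alpha,\alpha'\}\alpha'^p$ is divisible by $p$. The matrix $(\{\alpha,\alpha'\})$ is symmetric and idempotent, so $\sum_\alpha n_\alpha^2=s_{2p}-\{Q,Q\}/(p+1)^2$. This gives the last formula.
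\end{proof}

\begin{proposition}
\label{Q}
Let $p<2h$. There is a unit $\lambda$ such that, modulo $(p)+I^3$,
$$Q\equiv\lambda x_{p+1}\quad(p<h),\qquad Q\equiv\frac\lambda2\sum_{l+m=p+1}x_lx_m\quad(p>h).$$
In the first case $p+1\in t(G)$, and in the second $p+1-h\in t(G)$.
\end{proposition}

\begin{proof}
We work modulo $p$. Let $o$ be the point with $x_h=1$ and all other $x_a=0$. Let $Q_a$ and $Q_{ab}$ denote the first and second partial derivatives of $Q$ at $o$ with respect to the generators, where $Q_a=0$ for $a\notin t(G)$.

Choose $v\in V\otimes\overline{\mathbb F}_p$ lying over $o$. Since $\{Q,\ell\}(v)=\ell(v)^p$ for linear $\ell$ and $v\ne0$, we have $dQ(v)\ne0$. So $Q_a\ne0$ for some $a\in t(G)$, and necessarily $a\equiv p+1\bmod h$. Let $\lambda$ be this derivative. Thus $\lambda=Q_{p+1}$ if $p<h$, and $\lambda=Q_n$ if $p>h$, where $n=p+1-h$.

As $\{x_a,x_b\}$ has weight less than $2h$, formula \eqref{pairing} determines its value and its differential at $o$. Symbols with an entry $0$ vanish, so the value is $h\delta_{a+b,h+2}$ and the differential is $(a+b-2)\,dx_{a+b-2}$. Let $l+m=p+1$, and put $a=h+2-l$ and $b=h+2-m$. The chain rule gives
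$$\{x_a,\{x_b,Q\}\}(o)=h(hQ_{lm}+lQ_n),\qquad\{Q,\{x_a,x_b\}\}(o)=h(2h+1)Q_n.$$
By Lemma \ref{gradient}, $(2h+1)Q_n=2hQ_{lm}+(l+m)Q_n$, and hence $Q_{lm}=Q_n$. This is $0$ for $p<h$ and $\lambda$ for $p>h$. The quadratic part of $Q$ is $\frac12\sum Q_{lm}x_lx_m$, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
As $i+j\le2q$, condition (1) of Theorem \ref{main} holds unless $i+j=k+q$. In that case $p<2h$, and Proposition \ref{Q} with \eqref{pairing} gives
$$\P^1x_k\equiv\lambda\sum_{l+m=p+1}(l+k-2)\,x_{l+k-2}x_m\mod I^3.$$
The elements $p-1-h$, $h-i$, $h-j$, $k-2$ of $S$ add up to $h-2$. So by Lemma \ref{generators} the products $e_{p-1-h}e_{h-i}$ and $e_{p-1-h}e_{h-j}$ are non-zero, which means that $p+1-i$ and $p+1-j$ lie in $t(G)$. Therefore $\beta(\P^1x_k)=\lambda(i+j)\,x_i\otimes x_j$. This is non-zero since $i+j\equiv k-1\bmod p$, and Corollary \ref{cases}(a) applies.
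\end{proof}

In the rest of this section $p<h$. For $a\in t(G)$ put
$$z_a=\frac12\sum_{l+m=a+q}[q,a-2,h-l,h-m]\,x_lx_m.$$
Lemma \ref{gradient}, Proposition \ref{Q} and \eqref{pairing} give
\begin{equation}
\label{P1}
\P^1x_a\equiv\lambda(a+q)(x_{a+q}+z_a)\mod I^3.
\end{equation}
If $r_k=2$, then $k+q$ is a unit because $\P^1x_k$ is indecomposable. Applying $\P^1$ again, we get
\begin{equation}
\label{P2}
2\beta(\P^2x_k)=\lambda(k+q)\bigl(\lambda k^+\beta(z_{k+q})+\P^1\beta(z_k)\bigr).
\end{equation}

For $k=2$ we have $k^+=2p$, and we need a refinement. The adjoint representation minus its dimension is a K-generator $\Ad$ of weight $2$, with $\ch_{2p}\Ad=s_{2p}/(2p)!$. Let $\lambda$ now be the exact coefficient of $x_{p+1}$ in $Q$, so that $Q\equiv\lambda x_{p+1}+py_0\bmod I^3$ with $y_0\in I^2$. Then
$$\{Q,Q\}\equiv2p\bigl(\lambda^2z_{p+1}+\{Q,y_0\}\bigr)\mod(p^2)+I^3.$$
Since $(2p)!$ is $p^2$ times a unit, Lemma \ref{gradient} shows that $p\,\beta(\ch_{2p}\Ad)$ is integral and that
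\begin{equation}
\label{Ad}
p\,\beta(\ch_{2p}\Ad)\equiv\lambda'\beta(z_{p+1})+\P^1\beta(y)\mod p
\end{equation}
for a unit $\lambda'$ and some $y\in I^2$ of weight $p+1$.

To sort the pairs $\{i,j\}$, we list $t_p(G)$ by rank. For $\F_4$, delete the odd numbers from the rows for $\E_6$.

\begin{center}\small
\begin{tabular}{lllll}
$G$&$p$&rank 2&rank 1&special pairs\\\hline
$\G_2$&$5$&$2$\\
$\E_6$&$5$&$2,5,8$\\
&$7$&$2,6$&$5,9$&$\{2,6\},\{6,6\}$\\
&$11$&$2$&$5,6,8,9$\\
$\E_7$&$11$&$2,8$&$6,10,14$&$\{2,8\},\{8,10\}$\\
&$13$&$2,6$&$8,10,12$&$\{2,6\},\{6,6\},\{6,12\}$\\
&$17$&$2$&$6,8,10,12,14$\\
$\E_8$&$11$&$2,8,14,20$\\
&$13$&$2,8,12,18$&&$\{2,12\},\{2,18\},\{8,12\},\{12,12\},\{12,18\}$\\
&$17$&$2,8,14$&$12,20$\\
&$19$&$2,12$&$8,14,18,24$&$\{2,12\},\{12,12\},\{12,18\}$\\
&$23$&$2,8$&$12,14,18,20$\\
&$29$&$2$&$8,12,14,18,20,24$
\end{tabular}
\end{center}

Three facts can be read off in every row: $i+j\le k^+$ whenever $k$ exists; $p$ divides $k^+$ only for $k=2$; and a sum of two indices of rank 2 is never an index of rank 2. Suppose that conditions (1)--(3) of Theorem \ref{main} all fail. Then $i+j$ is one of $k^+$, $k^+-q$ and $k^+-2q$. The last value would force $r_i=r_j=2$ and hence $r_k=1$, which is condition (2). So either $i+j=k^+$, or $i+j=k^+-q\in t(G)$ and $r_i+r_j\ge3$. We call the pairs of the second kind \emph{special}. They are listed in the last column.

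\begin{proposition}
\label{bottom}
If $i+j=k^+$, then $\sam\ne0$.
\end{proposition}

\begin{proof}
Put $a=k^+-q$, so that $\beta(z_a)=[q,a-2,h-i,h-j]\,x_i\otimes x_j$. None of $a+q$, $i-q$, $j-q$ lies in $t(G)$. So adding $q$ to any of the other three entries of this symbol gives a number outside $S$. As $q\in S$, no entry is $0$. In each of the three vanishing symbols of Proposition \ref{symbols}, every entry except $8$ can be added to another entry within $S$. Since $q\ne8$, our symbol is not one of them, and $\beta(z_a)\not\equiv0\bmod p$.

Note that $\beta$ vanishes in weights below $i+j$. If $k\ne2$, then $k^+$ is a unit, and \eqref{P1} or \eqref{P2} gives $\beta(\P^{r_k}x_k)\ne0$. If $k=2$, then $\beta(\ch_{2p}\Ad)$ is not integral by \eqref{Ad}. In both cases Corollary \ref{cases}(a) applies.
\end{proof}

\begin{proposition}
\label{special}
For a special pair in $\E_7$ or $\E_8$, we have $\sam=0$ if and only if the pair is listed in condition (4) of Theorem \ref{main}.
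\end{proposition}

\begin{proof}
For $(\E_7,13,\{6,6\})$ and $(\E_8,19,\{12,12\})$ we have $r_k=1$ and $X=Y$. The class $\beta(\P^1x_k)$ is symmetric in the two factors, so it is a multiple of $\P^1(x_i\otimes x_i)$. The product is trivial by Corollary \ref{cases}(c).

For a special pair with $r_j=r_k=2$, formulas \eqref{P1} and \eqref{P2} show that the coefficient of $x_i\otimes x_{j+q}$ in $\beta(\P^2x_k)$ is a unit multiple of
$$M=k^+\,[q,k+q-2,h-i,h-j-q]+(j+q)\,[q,k-2,h-i,h-j].$$

Let $(G,p)$ be $(\E_7,11)$, $(\E_7,13)$ or $(\E_8,19)$. The remaining special pairs are $(i,j)=(2,h-q)$ and $(q,h-q)$. Put $\omega=[q,q,h-q,h-q-2]$. For the first pair, $r_k=1$ and $\beta(\P^1x_k)=\lambda k^+\omega\,x_{p+1}\otimes x_j$, since the symbol belonging to $x_2\otimes x_h$ has an entry $0$. For the second pair, $r_i=1$, $k=j$ and $M=h\omega$. By Corollary \ref{cases}(c) and (b), each of the two products is trivial exactly when $\omega\equiv0$. By Proposition \ref{symbols}, $\omega=0,\kappa,0$ in the three cases.

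Finally let $(G,p)=(\E_8,13)$. For $(i,j)=(2,18)$, $(12,8)$, $(12,12)$, $(12,18)$, one of the two terms of $M$ vanishes, and $M=30\kappa'$, $20\kappa'$, $36\kappa'$, $30\kappa'$ respectively. These products are non-trivial by Corollary \ref{cases}(b). For $(i,j)=(2,12)$ we have $k=2$, and the classes
$$\beta(z_{14})=\kappa'(x_{14}\otimes x_{12}+x_2\otimes x_{24}),\qquad\P^1(x_2\otimes x_{12})=\lambda(14\,x_{14}\otimes x_{12}+24\,x_2\otimes x_{24})$$
are linearly independent modulo $13$. By \eqref{Ad}, $p\,\beta(\ch_{2p}\Ad)$ is not a multiple of the second class modulo $p$. So $a'\not\equiv a''$ in Corollary \ref{cases}(c), and the product is non-trivial.
\end{proof}

\section{Representations and Samelson products}
\label{rep-section}

Let $p=7$. Let $\rho$ be the 27-dimensional representation of $\E_6$ minus its dimension, and use the same letter for its restriction to $\F_4$. The non-zero weights of the restriction are the 24 short roots. So $\ch_m\rho=P_m/m!$ on $B\F_4$, where $P_m$ is the sum of the $m$-th powers of the short roots.

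\begin{lemma}
\label{F4}
The classes $P_2,P_6,P_8,P_{12}$ generate $H^*(B\F_4)$. The second derivatives $c_{a,b}=(\partial^2P_{a+b}/\partial P_a\partial P_b)(0)$ are as follows, and all numbers in the last row are congruent to $3$ modulo $7$.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|ccccc}
$(a,b)$&$(2,12)$&$(6,12)$&$(8,12)$&$(12,12)$&$(6,8)$\\\hline
$c_{a,b}$&$\frac{497}{1080}$&$\frac7{30}$&$\frac{17}{80}$&$\frac{1351}{8100}$&$\frac{77}{360}$\\
$c_{a,b}/\binom{a+b}a$&$\frac{71}{14040}$&$\frac1{79560}$&$\frac1{592800}$&$\frac{193}{8100\cdot386308}$&$\frac1{14040}$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Number the simple roots along the Dynkin diagram so that $\alpha_3,\alpha_4$ are short, and put $\alpha=\alpha_4$. Let $\tau$ be the Coxeter element which applies the simple reflections in the order $1,2,3,4$. Then $\tau\alpha=\alpha_3$, so $\alpha+\tau\alpha$ is a short root. Put $\zeta=\exp(\pi\sqrt{-1}/6)$. The eigenvalues of $\tau$ are the four Galois conjugates of $\zeta$, so there are eigenvectors $f_n$ $(n=1,5,7,11)$ with $(\tau^r\alpha)(f_n)=\zeta^{nr}$. The roots $\tau^r\alpha$ and $\tau^r(\alpha+\tau\alpha)$ take 24 distinct values at $f_1$, so they are all the short roots. In particular the $f_n$ are integral at $7$.

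For $a\in t(\F_4)$ and $m\equiv a\bmod12$, the derivative of $P_m$ at $f_1$ in the direction $f_{13-a}$ is therefore
$$12m\bigl(1+(1+\zeta)^{m-a}\delta_a\bigr),\qquad\text{where }\delta_a=(1+\zeta)^{a-1}(1+\zeta^{1-a}).$$
Put $\varepsilon=|1+\zeta|^2=2+\sqrt3$. Then $(1+\zeta)^{12}=-\varepsilon^6$, and $\delta_a=\varepsilon,\varepsilon^2,-\varepsilon^3,-\varepsilon^6$ for $a=2,6,8,12$. The norms of the numbers $1+\delta_a$ are $6,16,-50,-2700$, which are prime to $7$. The generators of weights $2,6,8$ vanish at $f_1$, so decomposables of weight at most $12$ have zero derivative there. Hence each $P_a$ is a generator.

For the same reason $dP_{a+12}=c_{a,12}P_{12}\,dP_a$ at $f_1$. As $P_{12}(f_1)=12(1-\varepsilon^6)$, we obtain
$$c_{a,12}=\frac{a+12}{12a}\cdot\frac{1-\varepsilon^6\delta_a}{(1+\delta_a)(1-\varepsilon^6)}=\frac{a+12}{24a}\Bigl(1+\frac{26}{15\sqrt3}\cdot\frac{\delta_a-1}{\delta_a+1}\Bigr).$$
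The last fraction is $\frac1{\sqrt3},\frac{\sqrt3}2,\frac{3\sqrt3}5,\frac{26}{15\sqrt3}$ for $a=2,6,8,12$. This gives the first four columns.

The short roots form a system of type $\mathrm D_4$, so they are $\pm y_r\pm y_s$ in suitable coordinates. At $y=(1,1,\sqrt{-2},0)$ we find $P_2=0$, $P_6=288$, $P_8=720$ and $P_{14}=44352$. Since $P_{14}=c_{6,8}P_6P_8$ wherever $P_2=0$, the last column follows.
\end{proof}

\begin{proposition}
\label{seven}
For $G=\F_4,\E_6$ and $p=7$, the products $\langle\epsilon_2,\epsilon_6\rangle$ and $\langle\epsilon_6,\epsilon_6\rangle$ are trivial.
\end{proposition}

\begin{proof}
Since $H^*(B\F_4)=H^*(B\E_6)/(x_5,x_9)$, and $x_5,x_9$ restrict to zero on $X$ and $Y$, Lemma \ref{F4} applies to both groups. Thus $\rho$ is a K-generator of weight $2$. By the Adams splitting \cite[Lecture 4]{A3}, $\sum_{6\mid m}\ch_m\rho$ is also the Chern character of a class, and this is a K-generator of weight $6$.

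Use these two classes to define $\xi$, $u_0$, $u_1$, $v_0$ and $v_1$. Then the $u$'s and $v$'s are restrictions of components of $\ch\rho$, and the coefficient of $\ch_a\rho\otimes\ch_b\rho$ in $\theta$ is $c_{a,b}/\binom{a+b}a$. The three coefficients in Corollary \ref{cases}(c) correspond to $(8,6),(2,12),(8,12)$ for the first product, and to $(12,6),(6,12),(12,12)$ for the second. They are integral and congruent modulo $7$ by Lemma \ref{F4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of conditions (1)--(3) implies triviality, by Proposition \ref{criterion} and Corollary \ref{cases}. Suppose that they all fail. If $p>h$, the product is non-trivial by Theorem \ref{regular}. If $p<h$, then either $i+j=k^+$ or the pair is special. In the first case the product is non-trivial by Proposition \ref{bottom}. All pairs in condition (4) are special, and by Propositions \ref{special} and \ref{seven} they are exactly the special pairs with trivial product.
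\end{proof}

\end{document}
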